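\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\begin{center}
\LARGE{A Polynomial Bound for Partitions\\ with the Same Hook Lengths}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\normalsize
\section{Introduction}

In \cite{HC}, Herman and Chung ask to what extent a partition $\lambda$ is
determined by its multiset $H(\lambda)$ of hook lengths. Conjugation preserves
this multiset, and they find further coincidences, such as
\begin{equation}
\label{eq:HC}
H(m+6,m+3,m+3,2)=H(m+5,m+5,m+2,1,1)\qquad(m\ge0).
\end{equation}
A criterion for two partitions with the same hook lengths to be conjugate was
given by Xiong in \cite{Xiong}.

Let $c(n)$ be the largest number of partitions of $n$ that share one multiset of
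hook lengths. Craven proved in \cite{Cr1} that $c(n)\to\infty$. This was the
missing step in Moret\'o's proof \cite{Mor} that the order of a finite group is
bounded in terms of the largest multiplicity of its character degrees. The
construction is made quantitative in \cite{Cr2}. It at least triples the
perimeter of the partitions each time it doubles their number, so the power of
$n$ that it gives is at most $\log2/\log9=0.315\ldots$. Equal hook lengths are
taken up again in \cite{Cr3}, along with equal degrees of unipotent characters of
$\mathrm{GL}_n(q)$. We know of no earlier polynomial upper bound for $c(n)$.

Here we show that the growth of $c(n)$ is polynomial:
\[
\tfrac15\,n^{0.393}\le c(n)\le(8n+1)^{0.617}\qquad(n\ge1).
\]
We also solve the open problem on periodic clusters posed in
\cite[end of Section~4]{Cr1}, recover all partitions with given hook lengths in
polynomial time, and prove polynomial bounds in both directions for the
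multiplicities of unipotent degrees. We do not determine an exact exponent for
$c(n)$. Our upper bound concerns equal multisets of hook lengths, and does not
apply to equal products.

\section{Main Results}

For a partition $\lambda=(\lambda_1,\dots,\lambda_\ell)$ with $\ell$ positive
parts, define
\[
F_\lambda(x)=1-(1-x)\sum_{i=1}^{\ell}x^{\lambda_i+\ell-i}.
\]
If the parts of $\lambda$ take $r$ distinct values, then after cancellation
\[
F_\lambda=1-x^{e_1}+x^{e_2}-\dots+x^{e_{2r}},\qquad 0<e_1<\dots<e_{2r}.
\]
We call a polynomial of this form \emph{alternating}. The gaps between its
exponents are the lengths of the horizontal and vertical segments of the rim of
$\lambda$, read from the bottom left. Thus $\lambda\mapsto F_\lambda$ is a
bijection from partitions to alternating polynomials. For example, the two
partitions in (\ref{eq:HC}) with $m=0$ have hook lengths
\[
\begin{array}{cccccc}
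9&8&6&3&2&1\\ 5&4&2\\ 4&3&1\\ 2&1\\ {}
\end{array}
\qquad\qquad
\begin{array}{ccccc}
9&6&4&3&2\\ 8&5&3&2&1\\ 4&1\\ 2\\ 1
\end{array}
\]
and their polynomials are $1-x^2+x^3-x^4+x^6-x^9+x^{10}$ and
$1-x+x^3-x^4+x^5-x^8+x^{10}$.

For a polynomial $P$, write $\overline P(x)=P(1/x)$ and
$P^*=x^{\deg P}\,\overline P$.

\begin{theorem}
\label{criterion}
For partitions $\lambda$ and $\mu$, the following are equivalent:
\begin{enumerate}
\item[(a)] $H(\lambda)=H(\mu)$;
\item[(b)] $F_\lambda\overline{F_\lambda}=F_\mu\overline{F_\mu}$;
\item[(c)] $F_\lambda=PQ$ and $F_\mu=PQ^*$ for some $P,Q\in\Z[x]$.
\end{enumerate}
\end{theorem}

\begin{cor}
\label{periodic}
Let $\lambda$ and $\mu$ each have at least $p$ parts. Suppose that, for
infinitely many $m\ge0$, adding $m$ to each of the first $p$ parts of $\lambda$
and of $\mu$ gives two partitions with the same multiset of hook lengths. Then
\[
H(\lambda_{p+1},\lambda_{p+2},\dots)=H(\mu_{p+1},\mu_{p+2},\dots),
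\]
and the multisets $\{\lambda_i-\lambda_j+j-i\}_{i<j\le p}$ and
$\{\mu_i-\mu_j+j-i\}_{i<j\le p}$ are equal.
\end{cor}

In the terminology of \cite{Cr1}, Corollary~\ref{periodic} says that the members
of a periodic cluster have clustered remainders and clustered
$\infty$-partitions. Craven showed that these two conclusions are equivalent and
left open whether they must hold.

The identity (\ref{eq:HC}) is the case $P=1-x^{m+4}+x^{m+7}$, $Q=1-x^2+x^3$ of
Theorem~\ref{criterion}.

We now come to the main theorem. Let $\theta=1.3247\ldots$ be the real root of
$x^3-x-1$, and put
\[
\sigma=\frac{\log2}{2\log(1+\sqrt2)}=0.3932\ldots,\qquad
\tau=\frac{\log2}{4\log\theta}=0.6162\ldots.
\]

\begin{theorem}
\label{main}
For every $n\ge1$,
\[
\tfrac15\,n^{\sigma}\le c(n)\le(8n+1)^{\tau}.
\]
Moreover, suppose that the parts of $\lambda$ take $r$ distinct values and that
the positive integer $t$ is not a hook length of $\lambda$. Then at most
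$\min(2r+1,t)^{2\tau}$ partitions $\mu$ satisfy $H(\mu)=H(\lambda)$.
\end{theorem}

\begin{cor}
\label{algorithm}
Given a multiset $H$ of $n$ positive integers, one can list all partitions
$\lambda$ with $H(\lambda)=H$ in deterministic polynomial time.
\end{cor}

\begin{cor}
\label{unipotent}
For a prime power $q$, let $c_q(n)$ be the largest number of unipotent characters
of $\mathrm{GL}_n(q)$ having the same degree. Then $c_q(n)\ge\frac13n^{1/6}$ for
all $q$ and $n$. In the other direction, $c_q(n)\le c(n)$ for $q\ge3$, and
$c_2(n)\le(n+1)c(n)$.
\end{cor}

\section{Proofs of these Results}

Theorem~\ref{criterion} turns equality of hook lengths into a signed version of
the problem of homometric sets, that is, sets of integers with the same multiset
of differences. We borrow three ideas from that subject. The factorization in
(c) is modelled on the theorem of Rosenblatt and Seymour \cite{RS}. Counting
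factorizations by Mahler measure, and reconstruction by factoring, are due to
Lemke and Werman \cite{LW} and Lemke, Skiena and Smith \cite{LSS}. For the lower
bounds we multiply together the polynomials of suitably chosen blocks, each of
which can be conjugated independently of the others.

\begin{proof}[\bf Proof of Theorem~\ref{criterion}]
Write $F_\lambda/(1-x)=\sum_s u(s)x^s$. Then $u(s)=0$ if $s<0$ or if $s$ is one
of the numbers $\lambda_i+\ell-i$, and $u(s)=1$ otherwise. Let $h_k$ be the
number of hooks of length $k$, with $h_0=0$. The standard description of hooks
(see \cite[Lemma~2.1]{Cr1}) is
\begin{equation}
\label{eq:hooks}
h_k=\#\{s: u(s)=1,\ u(s+k)=0\}\qquad(k\ge0).
\end{equation}
For $k\ge0$ the differences $u(s+k)-u(s)$, $s\in\Z$, add up to $k$. Exactly $h_k$
of them equal $-1$, so $k+h_k$ of them equal $1$. Hence, for every $k\in\Z$,
\[
D(k):=\sum_s\bigl(u(s+k)-u(s)\bigr)^2=|k|+2h_{|k|}.
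\]
By the identity $2(a-b)(c-d)=(a-d)^2+(b-c)^2-(a-c)^2-(b-d)^2$, the coefficient of
$x^k$ in $F_\lambda\overline{F_\lambda}$ is
\[
\sum_s\bigl(u(s+k)-u(s+k-1)\bigr)\bigl(u(s)-u(s-1)\bigr)
=\frac{D(k+1)-2D(k)+D(k-1)}2.
\]
Therefore
\begin{equation}
\label{eq:auto}
F_\lambda\overline{F_\lambda}
=1+(x-2+x^{-1})\sum_{h\in H(\lambda)}(x^h+x^{-h}).
\end{equation}
(This is equivalent to a specialization of the known formula for the tangent
weights of the Hilbert scheme of points \cite[Chapter~5]{Nak}.) It shows that (a)
and (b) are equivalent.

Since $Q^*\overline{Q^*}=Q\overline Q$, (c) implies (b). Conversely, assume (b).
Then $F_\lambda$ and $F_\mu$ have the same degree, so
$F_\lambda F_\lambda^*=F_\mu F_\mu^*$. Let $P$ be their monic greatest common
divisor, and write $F_\lambda=PQ$ and $F_\mu=PR$. By Gauss's lemma
$P,Q,R\in\Z[x]$. We have $QQ^*=RR^*$ with $Q$ and $R$ coprime, so $R$ divides
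$Q^*$. As $Q(0)\ne0$, the polynomials $R$ and $Q^*$ have the same degree. They
also have the same nonzero value $1/P(1)$ at $x=1$. Hence $R=Q^*$.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{periodic}]
Let $E_1$ be the alternating polynomial of
$(\lambda_{p+1},\lambda_{p+2},\dots)$, and put
\[
B_1=\sum_{i=1}^p x^{\lambda_i+\ell-i},\quad G_1=(1-x)B_1,\quad
A_1=E_1\overline{E_1},\quad C_1=G_1\overline{G_1}.
\]
Define $E_2,B_2,G_2,A_2,C_2$ in the same way from $\mu$. After $m$ is added to
the first $p$ parts, the two partitions have polynomials $E_i-x^mG_i$, $i=1,2$.
By Theorem~\ref{criterion}, for infinitely many $m$ the expression
\[
(A_i+C_i)-x^mG_i\overline{E_i}-x^{-m}\overline{G_i}E_i
\]
is the same for $i=1$ and $i=2$. For large $m$ its three summands lie in disjoint
ranges of exponents, which can be taken independent of $i$. So
\[
A_1+C_1=A_2+C_2\qquad\text{and}\qquad G_1\overline{E_1}=G_2\overline{E_2}.
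\]
Multiplying the second equation by its image under $x\mapsto1/x$ gives
$A_1C_1=A_2C_2$. It follows that
\[
(A_1-A_2)(A_1-C_2)=A_1^2-A_1(A_1+C_1)+A_1C_1=0.
\]
The factor $A_1-C_2$ is nonzero, because its value at $x=1$ is $1$. Hence
$A_1=A_2$, which is the first assertion by Theorem~\ref{criterion}. Then
$C_1=C_2$, so $B_1\overline{B_1}=B_2\overline{B_2}$. Comparing the terms with
positive exponent gives the second assertion.
\end{proof}

Two lemmas prepare for Theorem~\ref{main}, one for each bound. The \emph{Mahler
measure} of a monic polynomial $P=\prod_i(x-\alpha_i)$ is
$M(P)=\prod_i\max(1,|\alpha_i|)$. It is multiplicative and at least $1$. We use
two classical facts.
\begin{itemize}
\item (Landau's inequality.) $M(P)^2$ is at most the sum of the squares of the
absolute values of the coefficients of $P$.
\item (Smyth \cite{Smyth}.) If $f\in\Z[x]$ is monic and irreducible, $f(0)\ne0$,
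and $f\ne\pm f^*$, then $M(f)\ge\theta$.
\end{itemize}

\begin{lemma}
\label{count}
Let $A\in\Z[x]$ be monic with $A=A^*$. From the factorization of $A$ one can read
off a list of at most $M(A)^{2\tau}$ divisors of $A$ that contains every monic
$F\in\Z[x]$ with $FF^*=A$.
\end{lemma}

\begin{proof}
Since $A(0)=1$, each monic irreducible factor $f$ of $A$ has $f(0)=\pm1$. The map
$f\mapsto f^\dagger=f(0)f^*$ is an involution on these factors. Write $v_f$ for
the multiplicity of $f$ in a polynomial. Then $v_f(A)=v_{f^\dagger}(A)$, and
$FF^*=A$ implies
\[
v_f(F)+v_{f^\dagger}(F)=v_f(A).
\]
Our list consists of the monic divisors $F$ of $A$ that satisfy these equations.
If $f=f^\dagger$, there is at most one choice of $v_f(F)$. For each pair
$\{f,f^\dagger\}$ with $f\ne f^\dagger$, there are $v_f(A)+1\le2^{v_f(A)}$
choices. So the list has at most $2^m$ members, where $m$ is the sum of $v_f(A)$
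over these pairs. Smyth's theorem gives $M(A)\ge\theta^{2m}$, and so
$2^m=(\theta^{2m})^{2\tau}\le M(A)^{2\tau}$.
\end{proof}

Let $\Gamma(\lambda)$ be the set of nonnegative integers that are not hook
lengths of $\lambda$; in particular $0\in\Gamma(\lambda)$. Put
$[t]=(1-x^t)/(1-x)$, and write $P\ge0$ if $P$ has no negative coefficient. The
coefficients of $[t]F_\lambda$ are the numbers $u(s)-u(s-t)$, so
(\ref{eq:hooks}) gives
\begin{equation}
\label{eq:gamma}
t\in\Gamma(\lambda)\iff[t]F_\lambda\ge0.
\end{equation}
In that case all coefficients of $[t]F_\lambda$ are $0$ or $1$, and setting $x=1$
shows that exactly $t$ of them are $1$.

Let $\gamma(\lambda)=\sum(j-i)$, summed over the cells $(i,j)$ of $\lambda$.
Finally, let
\[
R_{a,b}=1-x^a+x^{a+b}
\]
be the polynomial of the rectangle with $b$ parts equal to $a$. Note that
$R_{a,b}^*=R_{b,a}$.

\begin{lemma}
\label{blocks}
Let $\lambda$ be a partition.
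\begin{enumerate}
\item[(i)] Let $a,b\in\Gamma(\lambda)$ be positive. Then
$R_{a,b}F_\lambda=F_\nu$ for a partition $\nu$ of size $|\lambda|+ab$, and
$a+b+d\in\Gamma(\nu)$ for every $d\in\Gamma(\lambda)$.
\item[(ii)] Let $t\in\Gamma(\lambda)$ be positive and let $\mu$ be any partition.
Then $F_\lambda(x)F_\mu(x^t)=F_\nu(x)$ for a partition $\nu$ with
$|\nu|=|\lambda|+t^2|\mu|$ and $\gamma(\nu)=\gamma(\lambda)+t^3\gamma(\mu)$.
\end{enumerate}
\end{lemma}

The case $a=b=\deg F_\lambda$ of (i) is Craven's enveloping partition \cite{Cr1}.
Our gain comes from the last assertion of (i), which lets us continue with $a$
and $b$ smaller than the degree. Part (ii) is the classical construction of the
partition with $t$-core $\lambda$ and $t$-quotient $(\mu,\dots,\mu)$.

\begin{proof}
Suppose that $G\in\Z[x]$ has $G(0)=G(1)=1$ and that $[m]G\ge0$ for some $m\ge1$.
Along each residue class modulo $m$, the coefficients of $G/(1-x)$ then weakly
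increase, from $0$ at negative indices to $G(1)=1$ at large indices. So they are
all $0$ or $1$, and $G$ is alternating.

For (i), use the identity
\[
[a+b+d]\,R_{a,b}=[a]+x^{a+b}[d]+x^{2a+b+d}[b],
\]
which is checked by multiplying both sides by $1-x$. By (\ref{eq:gamma}), it
gives $[a+b+d]R_{a,b}F_\lambda\ge0$ for every $d\in\Gamma(\lambda)$. Taking $d=0$
shows that $R_{a,b}F_\lambda$ is alternating. A second use of (\ref{eq:gamma})
gives $a+b+d\in\Gamma(\nu)$.

For (ii), choose a positive $s\in\Gamma(\mu)$. Then
\[
[st]\,F_\lambda(x)F_\mu(x^t)=([t]F_\lambda)(x)\cdot([s]F_\mu)(x^t)\ge0,
\]
so this product is alternating too.

It remains to compute $|\nu|$ and $\gamma(\nu)$. Summing a geometric series along
each row gives, for any partition $\lambda$ with $\ell$ parts,
\[
F_\lambda(x)=x^\ell\Bigl(1+(x-2+x^{-1})\sum_{(i,j)\in\lambda}x^{j-i}\Bigr).
\]
Hence $\log F_\lambda(e^z)=\ell z+|\lambda|z^2+\gamma(\lambda)z^3+O(z^4)$. The
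stated formulas follow by comparing coefficients of $z^2$ and $z^3$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{main}]
We begin with the upper bounds. Put $A=F_\lambda F_\lambda^*$. By
Theorem~\ref{criterion}, every $\mu$ with $H(\mu)=H(\lambda)$ has
$F_\mu F_\mu^*=A$. The roots of $F_\lambda^*$ are the reciprocals of those of
$F_\lambda$, and their product is $\pm1$, so $M(A)=M(F_\lambda)^2$. Since
$F_\lambda$ has $2r+1$ nonzero coefficients, each $\pm1$, Landau's inequality
gives $M(F_\lambda)^2\le2r+1$. Since $M([t])=1$, the same inequality and the
remark after (\ref{eq:gamma}) give
\[
M(F_\lambda)^2=M([t]F_\lambda)^2\le t.
\]
By Lemma~\ref{count}, there are at most $\min(2r+1,t)^{2\tau}$ such $\mu$. If
$\lambda$ has size $n$, then $n\ge r(r+1)/2$, that is, $(2r+1)^2\le8n+1$. Thus
$c(n)\le(8n+1)^\tau$.

For the lower bound, define
\[
(a_1,b_1)=(1,2),\qquad(a_{k+1},b_{k+1})=(a_k+b_k,\ 2a_k+b_k).
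\]
The sequence continues $(3,4),(7,10),(17,24),\dots$. Put
$s_k=a_1b_1+\dots+a_kb_k$, and consider the $2^k$ products
\begin{equation}
\label{eq:pell}
G_1G_2\cdots G_k,\qquad G_i\in\{R_{a_i,b_i},\,R_{b_i,a_i}\}.
\end{equation}
We claim that each is $F_\mu$ for a partition $\mu$ of $s_k$ with
$a_{k+1},b_{k+1}\in\Gamma(\mu)$. For $k=0$, take the empty partition. To pass
from $k$ to $k+1$, apply Lemma~\ref{blocks}(i) with $(a,b)$ equal to
$(a_{k+1},b_{k+1})$ or $(b_{k+1},a_{k+1})$. The choices $d=0$ and $d=a_{k+1}$
show that $a_{k+2}$ and $b_{k+2}$ are not hook lengths of the new partition. This
proves the claim.

The products (\ref{eq:pell}) are distinct. Indeed, suppose that two different
choices give the same product, and let $i$ be the first index at which they
differ. Cancel $G_1\cdots G_{i-1}$ and reduce modulo $x^{a_i+1}$. Since $b_i>a_i$,
and $b_j>a_j>a_i$ for $j>i$, one side becomes $1-x^{a_i}$ and the other becomes
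$1$, a contradiction. By Theorem~\ref{criterion}, we have found $2^k$ partitions
of $s_k$ with the same hook lengths. For $k=2$ they are the two partitions
pictured in Section~2 and their conjugates.

Now let $n\ge16s_k$. Every nonnegative integer is the size of some partition with
no hook of length $4$ \cite[Theorem~1]{GO}. Choose such a partition $\kappa$ of
$n-16s_k$. By Lemma~\ref{blocks}(ii), as $F_\mu$ runs over (\ref{eq:pell}), the
polynomials $F_\kappa(x)F_\mu(x^4)$ belong to $2^k$ distinct partitions of $n$.
These have the same hook lengths by Theorem~\ref{criterion}. So $c(n)\ge2^k$ for
all $n\ge16s_k$.

To estimate $s_k$, put $\omega=1+\sqrt2$. The recurrence gives
$\sqrt2\,a_i+b_i=\sqrt2\,\omega^i$, so $a_ib_i\le\omega^{2i}/(2\sqrt2)$ by the
inequality of arithmetic and geometric means. Therefore
\[
16s_k\le\frac{16\,\omega^{2k}}{2\sqrt2\,(1-\omega^{-2})}<7\omega^{2k}.
\]
For $n\ge7$, choose $k$ with $7\omega^{2k}\le n<7\omega^{2k+2}$. As
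$\omega^{2\sigma}=2$, we get
\[
c(n)\ge2^k>\tfrac12(n/7)^\sigma>\tfrac15\,n^\sigma .
\]
For $n<7$ the claimed lower bound is less than $1$.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{algorithm}]
The largest hook length of a partition of $n$ is at most $n$ and occurs exactly
once. We may assume that the same is true of the largest element $h_{\max}$ of
$H$, since otherwise the answer is empty. Then
\[
A=x^{h_{\max}+1}\Bigl(1+(x-2+x^{-1})\sum_{h\in H}(x^h+x^{-h})\Bigr)
\]
is monic of degree at most $2n+2$, and $A=A^*$. By (\ref{eq:auto}),
$H(\lambda)=H$ if and only if $F_\lambda F_\lambda^*=A$. The absolute values of
the coefficients of $A$ add up to at most $8n+1$, so $M(A)\le8n+1$.

Factor $A$ over $\Z$, which takes polynomial time by \cite{LLL}.
Lemma~\ref{count} gives a list of at most $(8n+1)^{2\tau}$ divisors of $A$. Their
coefficients are at most $2^{\deg A}M(A)$ in absolute value, so the list can be
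computed in polynomial time. Keep the members $F$ that are alternating and
satisfy $FF^*=A$, and output the corresponding partitions.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{unipotent}]
The unipotent characters of $\mathrm{GL}_n(q)$ can be indexed by the partitions
$\lambda$ of $n$ so that their degrees are
\[
q^{b(\lambda)}\,\frac{\prod_{i=1}^n(q^i-1)}{\prod_{h\in H(\lambda)}(q^h-1)},
\qquad b(\lambda)=\sum_i(i-1)\lambda_i;
\]
see \cite[Chapter~IV, Section~6]{Mac}. Both products are prime to $q$. So two
degrees are equal exactly when the values of $b$ agree and the products
$\prod(q^h-1)$ agree.

Suppose that $\lambda$ and $\mu$ give the same degree. If $q=2$, suppose also that
they have the same number of hooks of length $6$. Remove the common part of
$H(\lambda)$ and $H(\mu)$. This leaves two disjoint multisets, of the same
cardinality $e$, with the same product $\prod(q^h-1)$. Assume that $e>0$, and let
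$h$ be the largest element of their union. If $h\ge3$, then since
$(q,h)\ne(2,6)$, Zsigmondy's theorem \cite{Zs} gives a prime that divides $q^h-1$
and no $q^j-1$ with $1\le j<h$. This prime divides only one of the two products,
which is impossible. So $h\le2$ and $(q-1)^e=(q^2-1)^e$, which is also
impossible. Hence $H(\lambda)=H(\mu)$. The number of hooks of length $6$ takes at
most $n+1$ values, so both upper bounds follow.

For the lower bound, write $\lambda'$ for the conjugate of $\lambda$. Summing arm
and leg lengths gives $\sum_{h\in H(\lambda)}h=n+b(\lambda)+b(\lambda')$, and we
also have $\gamma(\lambda)=b(\lambda')-b(\lambda)$. Thus $H(\lambda)$ and
$\gamma(\lambda)$ together determine the degree.

Let $\pi=(6,3,2,2,2)$. One checks that $|\pi|=15$, $\gamma(\pi)=0$ and
$7\in\Gamma(\pi)$, and the same then holds for $\pi'$. Their polynomials are
\begin{align*}
F_\pi&=1-x^2+x^5-x^6+x^7-x^{10}+x^{11},\\
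F_{\pi'}=F_\pi^*&=1-x+x^4-x^5+x^6-x^9+x^{11}.
\end{align*}
By Lemma~\ref{blocks}(ii) with $t=7$ and induction on $k$, each of the products
\[
G_0(x)\,G_1(x^7)\cdots G_{k-1}\bigl(x^{7^{k-1}}\bigr),
\qquad G_i\in\{F_\pi,F_{\pi'}\},
\]
is $F_\mu$ for a partition $\mu$ with $|\mu|=15(49^k-1)/48$ and $\gamma(\mu)=0$.
These $2^k$ products are distinct: if two choices first differ at $i$, cancel the
earlier factors and compare the coefficients of $x^{7^i}$.

For $n\ge5$, choose $k$ with $5\cdot49^k\le n<5\cdot49^{k+1}$. Let $\kappa$ be a
partition of $n-5(49^k-1)$ with no hook of length $4$. By Lemma~\ref{blocks}(ii)
and Theorem~\ref{criterion}, the polynomials $F_\kappa(x)F_\mu(x^4)$ belong to
$2^k$ partitions of $n$ with the same hook lengths and the same value of
$\gamma$. Since $49<2^6$,
\[
c_q(n)\ge2^k>\tfrac12(n/5)^{1/6}>\tfrac13\,n^{1/6}.
\]
For $n<5$ the claimed lower bound is less than $1$.
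\end{proof}

\end{document}
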